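# The Approximability of Welfare-Maximizing EF1 Allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the maximum utilitarian welfare of an allocation that is envy-free up to one item (EF1) can be approximated, as a function of the number $n$ of agents with additive utilities. When $n$ is part of the input, we show that it is NP-hard to achieve the factor $n^{1-\varepsilon}$, or $n^{1/2-\varepsilon}$ for normalized utilities. Both exponents match known algorithms. When $n$ is fixed, we show that both exponents drop: there are polynomial-time algorithms with factors $O(n^{0.6503})$ and, for normalized utilities, $O(n^{0.4818})$. We complement them with NP-hardness for the factors $n^{0.58-o(1)}$ and $n^{0.4815-o(1)}$, respectively.

## 1. Introduction

A planner who allocates indivisible goods is often bound by a fairness requirement and, subject to it, wants the sum of the agents' utilities to be large. A common requirement is envy-freeness up to one item (EF1), which can always be met. Aziz, Huang, Mattei and Segal-Halevi [1] call the resulting problem ComputeUMwithinEF1. They show that it is strongly NP-hard when the number $n$ of agents is variable, and that for fixed $n\ge3$ it is NP-hard but solvable in pseudopolynomial time.

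The next question is how much welfare a polynomial-time algorithm has to give up. The best bounds we know of are due to Bu, Li, Liu, Song and Tao [4] and to Barman, Bhaskar and Shah [2]. They leave polynomial gaps, whether $n$ is fixed or variable and whether or not the utilities are normalized.

**Contributions.** For variable $n$, we determine both exponents (Theorem 4.2). For fixed $n$, we show that none of the previous upper or lower exponents is the right one (Theorems 5.1 and 6.1). In particular, for normalized utilities the exponent lies between $0.4815$ and $0.4818$. Our bounds for fixed $n$ do not match exactly, and the exact exponents in that case remain open. Table 1 summarizes the results.

| | Previous hardness | Previous algorithm | New hardness | New algorithm |
|---|---|---|---|---|
| Variable $n$ | $n^{1/2-\varepsilon}$ [4] | $n$ [4] | $n^{1-\varepsilon}$ | |
| Variable $n$, normalized | $n^{1/3-\varepsilon}$ [4] | $O(\sqrt n)$ [2] | $n^{1/2-\varepsilon}$ | |
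| Fixed $n$ | $\Omega(\sqrt n)$ [4] | $n$ [4] | $\tilde\Omega(n^{0.58})$ | $O(n^{0.6503})$ |
| Fixed $n$, normalized | $\Omega(n^{1/4})$ [4] | $O(\sqrt n)$ [2] | $\tilde\Omega(n^{0.4815})$ | $O(n^{0.4818})$ |

*Table 1: Approximation factors for ComputeUMwithinEF1. The symbols $\tilde O$ and $\tilde\Omega$ hide polylogarithmic factors.*

## 2. Setting

There is a set $N$ of $n$ agents and a set $O$ of $m$ items. Each agent $i$ has an additive utility function $u_i$ with non-negative rational values. The utilities are *normalized* if $u_i(O)$ is the same for all agents. A *partial allocation* $p$ gives disjoint bundles $p(i)\subseteq O$ to the agents. It is an *allocation* if every item is assigned.

### 2.1 Fairness

Let $u_i^-(S)=u_i(S)-\max_{o\in S}u_i(o)$ and $u_i^-(\emptyset)=0$. This quantity is monotone in $S$. Agent $i$ is *content* in $p$ if $u_i(p(i))\ge u_i^-(p(j))$ for all $j$. A partial allocation is *EF1* if all agents are content.

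From an EF1 partial allocation, envy-cycle elimination computes in polynomial time an EF1 allocation in which no agent's utility is lower [6]. It therefore suffices to construct partial allocations.

### 2.2 Welfare

The *welfare* of $p$ is $\sum_i u_i(p(i))$, and $\mathrm{OPT}$ is the largest welfare of an EF1 allocation. An algorithm has *factor* $\gamma$ if it always returns an EF1 allocation with welfare at least $\mathrm{OPT}/\gamma$.

### 2.3 Tail bounds

Let $W$ be a sum of independent random variables in $[0,b]$, with mean $\bar W$. We use the Chernoff bounds
$$\Pr[W\ge y]\le 2^{-y/b}\quad(y\ge 6\bar W),\qquad \Pr[W\le \bar W/2]\le \exp(-\bar W/(8b)).$$

## 3. Related work

Barman et al. [3] reduce Independent Set to our problem, which rules out the factor $m^{1-\varepsilon}$. Section 4 starts from the same problem and uses the classical idea of amplifying a gap by graph powers. What is new is that we encode the power with a number of agents almost linear in its number of vertices.

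The closest work is that of Bu et al. [4]. Besides the bounds in Table 1, they give an FPTAS for two agents, and they prove NP-hardness for two agents with normalized utilities, which was left open in [1]. They also show that, for fixed $n$, welfare $\mathrm{OPT}$ is attainable if EF1 is slightly relaxed. Our Lemma 6.2 is a weak form of this result. Our Lemma 5.2 is in the spirit of their reductions from Partition. Ma et al. [7] obtain constant factors in several cases with only two distinct utility functions.

Barman, Bhaskar and Shah [2] compare the EF1 welfare with the unconstrained optimum. Against that benchmark, the factors $\Theta(n)$ and $\Theta(\sqrt n)$ are optimal, so our algorithm needs a different benchmark. We use their Lemma 1: an EF1 allocation with welfare at least $\frac1{2n}\sum_i u_i(O)$ can be computed in polynomial time. The counting in Lemma 6.4 also resembles their analysis.

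Lemma 6.3 is a variant of the item-donation procedure of Caragiannis, Gravin and Huang [5]. The rule that bounds overlaps between reserved sets in Lemma 6.5 is borrowed from balanced supersaturation arguments [8].

## 4. Hardness for Many Agents

All our reductions have a common form. A *gadget* with parameters $(r,L,V)$, for an instance $I$ of a decision problem, is an allocation problem with $r$ distinguished agents called *ports*. The other agents are *inner*. Every port values the set of all items at $V\ge1$, and the following hold.

- **(G1)** If $I$ is a "yes" instance, then some EF1 partial allocation gives every port utility at least $L$.
- **(G2)** If $I$ is a "no" instance, then every port has utility at most $1$ in every partial allocation in which at most one inner agent is not content.

Both properties are preserved by taking disjoint copies of a gadget, and by declaring some ports to be inner.

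**Lemma 4.1.** *A gadget with at most $n$ agents yields an $n$-agent instance with $\mathrm{OPT}\ge rL$ in the "yes" case and $\mathrm{OPT}\le r+1$ in the "no" case. It also yields a normalized instance with the bounds $rL$ and $r+1+V$.*

*Proof.* Add inner agents with zero utilities until there are $n$ agents. Scale the utilities of the inner agents so that they sum to at most $1$ over all inner agents and items. Scaling does not affect who is content, so the first claim follows.

To normalize, add one item that is worth $0$ to the ports and $V-u_i(O)$ to each inner agent $i$. It contributes at most $V$ to the welfare. If it is deleted from an EF1 allocation, all agents except possibly its holder remain content, so (G2) applies. ∎

**Theorem 4.2.** *For every $\varepsilon>0$, it is NP-hard to approximate ComputeUMwithinEF1 within $n^{1-\varepsilon}$. For normalized utilities, it is NP-hard to approximate it within $n^{1/2-\varepsilon}$.*

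*Proof.* Fix an integer $t\ge3$. We reduce from the following problem, which is NP-hard by Zuckerman's theorem [9].

> **Gap Independent Set**
> *Input:* A graph on $s$ vertices whose independence number is either at least $s^{1-1/t}$ or at most $s^{1/t}$.
> *Question:* Does the first alternative hold?

Let $M=s^t$. There is one item for each ordered $t$-tuple of vertices, and there are $M+2$ *tokens* for each edge. There is a single port. For each edge $f$ and each endpoint $v$ of $f$, there is a group $(f,v)$ of $M+2$ inner agents. The utilities are as follows.

| | Tuple containing $v$ | Other tuple | Token of $f$ | Other token |
|---|---|---|---|---|
| Port | $1/(2s)$ | $1/(2s)$ | $0$ | $0$ |
| Group $(f,v)$ | $1$ | $0$ | $M$ | $0$ |

The number of agents is at most $1+s(s-1)(M+2)\le s^{t+2}$.

Suppose that there is an independent set $D$ of size at least $s^{1-1/t}$. Give the port all tuples in $D^t$, for a utility of at least $s^{t-2}/2$. For each edge $f$, give one token of $f$ to each agent in the group whose vertex lies in $D$, if there is such a group. These agents envy nobody. The remaining inner agents value the port's bundle at $0$, and every other bundle has at most one item. Hence the partial allocation is EF1.

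Now suppose that the independence number is at most $s^{1/t}$, and that at most one inner agent is not content. Call a vertex *frequent* if it appears in at least two of the port's tuples. The two groups of an edge $f$ have $2M+4$ agents, who together value at most $2M+2$ items positively. So some content agent, say in group $(f,v)$, has utility $0$. This implies that $v$ is not frequent.

Hence the frequent vertices form an independent set, and at most $s$ tuples consist of frequent vertices only. At most $s$ of the port's tuples contain a vertex that is not frequent. The port's utility is therefore at most $1$.

We have a gadget with $r=1$, $L=s^{t-2}/2$ and $V=s^{t-1}/2$. Lemma 4.1 gives the gap $s^{t-2}/4$ with $n=s^{t+2}$. Applied to $s^{t-1}$ disjoint copies, it gives the same gap for normalized utilities with $n=s^{2t+1}$. The theorem follows by taking $t$ large. ∎

**Remark 4.3.** The utilities can be scaled to polynomially bounded integers, so the hardness is strong. Moreover, the "no" case uses only the constraints of agents with utility $0$. The theorem thus holds even if the output is only required to satisfy $u_i(p(i))\ge\theta\,u_i^-(p(j))$, for any $\theta>0$.

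## 5. Hardness for Few Agents

**Theorem 5.1.** *For every sufficiently large fixed $n$, it is NP-hard to approximate ComputeUMwithinEF1 within a factor $\tilde\Omega(n^{0.58})$. For normalized utilities, the same holds with a factor $\tilde\Omega(n^{0.4815})$.*

We build gadgets for the following NP-hard problem.

> **Partition**
> *Input:* Positive integers with sum $2W$.
> *Question:* Can they be split into two parts, each with sum $W$?

Let $x$ be a size parameter, unrelated to the Partition instance. Call a pair $(\nu,\lambda)$ of non-negative numbers with $\nu+\lambda\le1$ *realizable* if, for every constant $C\ge1$ and all large $x$, there is a gadget with the following properties.

- It has $\tilde O(x)$ agents, at least $x^\nu\log^Cx$ ports, and $L=V\ge x^\lambda\log^Cx$.
- The ports have disjoint *blocks* of $\tilde O(x^\lambda)$ items each. A port values each item of her block in $(0,1]$, and all other items at $0$.
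- The agents and the blocks do not depend on the Partition instance, and for fixed $x$ the gadget is computable in polynomial time.

Since $L=V$, every port holds her whole block in (G1).

**Lemma 5.2.** *The pair $(1,0)$ is realizable.*

*Proof.* Take a port with a block of $\lceil\log^Cx\rceil$ items, each worth $1$ to her. For each pair of these items, add two couples of inner agents. Each couple has its own copy of the Partition numbers as items, valued accordingly. It also values each item of the pair at $W$, and values nothing else.

If an equal partition exists, give the port her block and every inner agent utility $W$. This is EF1. Conversely, suppose that the port holds two items of her block and at most one inner agent is not content. In one of the two corresponding couples, both agents are content. Each of them then gets at least $W$ from the number-items, so an equal partition exists.

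Finally, take $\lceil x\log^Cx\rceil$ disjoint copies. ∎

The next lemma turns the ports of several gadgets into inner agents of a new one. In the "no" case these agents are poor, and one large bundle forces a growing number of them to take items, until the items run out. The lemma has two modes. In the *dust* mode, tiny positive utilities make each step more efficient.

**Lemma 5.3.** *Let $\rho,\kappa\ge0$, and let $(\nu_j,\lambda_j)$, $j=1,\dots,J$, be realizable pairs with $\lambda_j\le\kappa$. Put $d_j=j+1$ in the plain mode and $d_j=\max\{j,2\}$ in the dust mode. Define*
$$h_{J+1}=\rho,\qquad h_j=\nu_j+\min\{0,\ h_{j+1}-d_j(\kappa-\lambda_j)\}.$$
*Suppose that $h_{J+1}\le\dots\le h_1$ and $h_1\ge\rho+\kappa$. In the dust mode, suppose also that $J\ge2$ and $h_2\ge\kappa+\lambda^*$, where $\lambda^*=\max_{j\ge2}\lambda_j$. Then $(\rho,\kappa)$ is realizable.*

*Proof.* **Construction.** Let $r=\lceil x^\rho\log^Cx\rceil$. Let $X$ consist of $2r+1$ blocks of $(J+1)\lceil x^\kappa\log^Cx\rceil$ items each. Of these blocks, $r$ belong to the new ports, who value each item of their own block at $1/(J+1)$. The others belong to $r+1$ inner agents called *companions*, who value every item of $X$ at $1$. Choose a polylogarithmic $P\ge5$ with $Px^{h_1}\ge|X|+2$.

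For each $j$, add a gadget for $(\nu_j,\lambda_j)$ with exactly $\lceil Px^{\nu_j}\log^2x\rceil$ ports. These ports become inner agents, called *watchers of level $j$*. Each of them *marks* every item of $X$ independently with probability $x^{\lambda_j-\kappa}$. A watcher values each item that she marks at $3$.

In the dust mode we make two additions. Let $Y$ be the union of the blocks of the watchers of levels $2,\dots,J$, so that $|X\cup Y|=\tilde O(x)$.

- The watchers of levels $2,\dots,J$ give the value $1/|X\cup Y|$ to every item of $X\cup Y$ that they would otherwise value at $0$.
- We add a gadget for $(1,0)$ with $\lceil(x+|X\cup Y|)\log^2x\rceil$ ports, who become watchers of level $0$. They mark items of $X$ with probability $x^{-\kappa}$ and items of $Y$ with probability $x^{-\lambda^*}$.

All unspecified utilities are $0$. We claim that the following hold with probability $1-o(1)$.

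1. A watcher of level $j$ marks $\tilde O(x^{\lambda_j})$ items in each block, where $\lambda_0=0$.
2. For every $j\ge1$ and every family of $\lceil x^{h_{j+1}}\rceil$ disjoint $d_j$-subsets of $X$, at least $Px^{h_j}$ watchers of level $j$ mark some member entirely.
3. In the dust mode, for every family of $\lceil x^{h_2}\rceil$ disjoint pairs with one item in $X$ and one in $Y$, at least $|X\cup Y|+2$ watchers of level $0$ mark some member entirely.

Property 1 follows from the Chernoff bound. For property 2, a watcher marks some member of a given family with probability at least
$$\tfrac12\min\{1,\,x^{h_{j+1}-d_j(\kappa-\lambda_j)}\}=\tfrac12x^{h_j-\nu_j}.$$
So a given family fails with probability $\exp(-\Omega(x^{h_j}\log^2x))$, while there are only $\exp(O(x^{h_{j+1}}\log x))$ families. Property 3 follows in the same way, since each watcher succeeds with probability at least $1/2$ and $h_2\le1$.

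Fix marks with these properties. They do not depend on the Partition instance. We choose the parameter $L$ of each added gadget to exceed $1$ plus three times the bound in property 1. This is not circular: for levels $j\ge1$ the bound depends only on $X$, and level $0$ is chosen last.

**The "yes" case.** Give the ports and the companions their blocks, and use (G1) in each added gadget. Every bundle meets $X$, or $X\cup Y$ in the dust mode, in at most one block. So no watcher is envious, by the choice of $L$. The ports and companions are not envious either, and the other inner agents remain content.

**The "no" case.** Suppose that at most one inner agent is not content. Applying (G2) to each added gadget, we see that every watcher gets at most $1$ from her own block. Hence she gets at most $2$ from unmarked items.

In the plain mode, call a bundle *$j$-rich* if it has at least $j$ items of $X$. In the dust mode, call it $j$-rich if it has at least $j$ items of $X\cup Y$, including at least $j-1$ items of $X$.

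Assume that some port has utility greater than $1$. She holds at least $J+2$ items of $X$, so each content companion holds at least $J+1$. This gives at least $\lceil x^{h_{J+1}}\rceil$ bundles that are $(J+1)$-rich.

Now let $j\ge2$, and suppose that $\lceil x^{h_{j+1}}\rceil$ bundles are $(j+1)$-rich. Choose $d_j$ items of $X$ in each of them. Consider a content watcher $i$ of level $j$ who marks all the chosen items of one such bundle $S$.

- In the plain mode, $u_i^-(S)\ge3j$, so she holds at least $j$ marked items.
- In the dust mode, $u_i^-(S)>3(j-1)$, so she holds $j-1$ marked items and at least one further item of $X\cup Y$.

In both modes her bundle is $j$-rich. By property 2, there are at least $Px^{h_j}-1\ge2\lceil x^{h_j}\rceil$ such bundles.

By induction down to the $2$-rich bundles, one of two cases occurs. In the first, $\lceil x^{h_2}\rceil$ bundles contain two items of $X$. Property 2 then gives more than $|X|$ content watchers of level $1$ who each need an item of $X$. In the second, we are in the dust mode and $\lceil x^{h_2}\rceil$ bundles meet both $X$ and $Y$. Property 3 then gives more than $|X\cup Y|$ content watchers who each need an item of $X\cup Y$. Both cases are impossible. ∎

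*Proof of Theorem 5.1.* Starting from Lemma 5.2, apply Lemma 5.3 to the rows below in order.

| $(\rho,\kappa)$ | Mode | $(\nu_1,\lambda_1),\dots,(\nu_J,\lambda_J)$ | $h_1,\dots,h_J$ |
|---|---|---|---|
| $(1-\kappa,\kappa)$, $\kappa\le\frac13$ | plain | $(1,0)$ | $1$ |
| $(1-\kappa,\kappa)$, $\frac13\le\kappa\le\frac49$ | dust | $(1,0),(\frac89,\frac19),(\frac23,\frac13)$ | $1,\frac89,\frac23$ |
| $(\kappa,\kappa)$, $.48\le\kappa\le.4815$ | dust | $(1-\lambda,\lambda)$ for $\lambda=.037,\,.111,\,.259,\,.3325,\,.4$ | $.963,\,.889,\,.741,\,.6675,\,.6$ |
| $(.16,.56)$ | plain | $(.72,.28),(.56,.44),(.48,.48),(.48,.48)$ | $.72,\,.56,\,.40,\,.24$ |
| $(0,.58)$ | plain | $(.58,.42),(.48,.48),(.48,.48),(.16,.56)$ | $.58,\,.32,\,.14,\,.06$ |

Given $n$, take $x=n/\mathrm{polylog}(n)$ so that the gadgets have at most $n$ agents. By Lemma 4.1, the pair $(0,0.58)$ gives a gap of at least $L/2$. The pair $(0.4815,0.4815)$ gives a gap of at least $\min\{r,L\}/3$ for normalized utilities. ∎

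## 6. Algorithms for Few Agents

**Theorem 6.1.** *For every $\varepsilon>0$ and every fixed $n$, ComputeUMwithinEF1 has a deterministic polynomial-time algorithm with factor $O\big(n^{\frac{e+1}{e+3}+\varepsilon}\big)$. For normalized utilities, it has one with factor $O\big(n^{\frac{e+1}{e+5}+\varepsilon}\big)$. The hidden constants depend only on $\varepsilon$.*

Here $\frac{e+1}{e+3}<0.6503$ and $\frac{e+1}{e+5}<0.4818$. The algorithm computes an approximately fair allocation with high welfare and then makes it exactly EF1.

**Lemma 6.2** (cf. [4]). *For fixed $n$, one can compute in polynomial time an allocation $(A_1,\dots,A_n)$ with welfare at least $\mathrm{OPT}/2$ and $u_i^-(A_j)\le2u_i(A_i)$ for all $i,j$.*

*Proof.* We allocate the items one at a time by dynamic programming. For all $i,j$, a state records $u_i(p(j))$, $u_i^-(p(j))$ and $\max_{o\in p(j)}u_i(o)$. Adding an item of value $y$ changes such a triple $(a,b,c)$ to $(a+y,\,b+\min\{c,y\},\,\max\{c,y\})$. If two states agree coordinatewise up to some factor, they still do after the same update.

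After each item, keep one state in each cell of a geometric grid with ratio $2^{1/(2m)}$, treating $0$ separately. There are polynomially many cells. Some final state agrees with that of an optimal EF1 allocation up to the factor $\sqrt2$. Return the state of highest welfare among those satisfying the required inequalities. ∎

Fix such an allocation and let $U_i=u_i(A_i)$. The *pool* $P_i$ is $A_i$ without agent $i$'s favorite item in it.

**Lemma 6.3.** *Suppose that some agents have default bundles, and that further sets $Z_1,\dots,Z_s$ are given, all of these being disjoint. In polynomial time, we can let each of these agents either keep her default or exchange it for a subset of some $Z_l$, with no $Z_l$ used twice, so that the following holds. The utility of each such agent $i$ is at least that of her default, at least $u_i(Z_l)$ for every unused $Z_l$, and at least $u_i^-(Z)$ for every subset $Z$ that is taken.*

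*Proof.* Initially no agent is matched. An unmatched agent takes her best option among her default, an unused set, and a subset currently held by another agent with one item removed. In the last case, that item is discarded and the previous holder becomes unmatched. Sets only shrink, and a used set stays used. So the required inequalities hold for every matched agent at all times. Each step either increases the number of matched agents or discards an item. ∎

**Lemma 6.4.** *For every $R\subseteq N$, one can compute in polynomial time an EF1 partial allocation $B$ that uses no item of the pools $P_a$, $a\in R$, and whose utilities $b_i$ satisfy*
$$b_i\ge u_i(o)\ \text{ for all } o\in A_i,\qquad \sum_{i\notin R}\ell_i=O(n\log^2n).$$
*Here $\ell_i=U_i/b_i$, and $\ell_i=0$ if $U_i=0$.*

*Proof.* The default of agent $i$ is her favorite item in $A_i$, if any. Let $f$ be its value. Suppose that a set $S\subseteq P_i$ is dealt cyclically into $s$ piles, in decreasing order of $u_i$. Then each pile $Z$ satisfies $u_i(Z)+f\ge(u_i(S)+f)/s$.

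Let $Q=\lceil\log_2n\rceil+2$. For each $i\notin R$, deal $P_i$ into piles numbered $0,\dots,Q-1$, and deal pile $t$ into $2^t$ parts. Apply Lemma 6.3 to all agents and all these parts. The result is EF1.

If some part of pile $t$ of agent $i$ is unused, then $2b_i\ge U_i/(Q2^t)$. At most $n$ parts are used, so at most $n/2^t$ agents outside $R$ have $\ell_i>Q2^{t+1}$. For $t=Q-1$ there are none. Summing over $t$ gives the bound. ∎

The main step is the next lemma. Let $\beta=(e+1)/2$ and $z=\lceil\log^2n\rceil$.

**Lemma 6.5.** *Fix $0<\eta\le1/10$, and let $n$ be sufficiently large. Let $R$ be a set of $r$ agents, and let $k\le n$ be a positive integer with*
$$(n/k)^\beta n^{3\eta}\le rk\le n^{1+\eta}.$$
*Then there is an EF1 partial allocation in which at least $r/2$ agents $a\in R$ have utility at least $U_a/(zk)$. For fixed $n$, it can be found in deterministic polynomial time.*

The idea is to offer the agents of $R$ random $1/k$-samples of their pools. An agent who objects to a sample is compensated with a set of boundedly many items. An agent who objects to that set is compensated with a smaller one, and so on, down to single items.

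*Proof.* Take $B$ from Lemma 6.4. From now on we use only the pools of $R$, and every set that we close, reserve or sample lies within a single pool. Asymptotic notation refers to $n\to\infty$ with $\eta$ fixed.

**Step 1: Parameters.** Call agent $i$ *light* if $i\notin R$ and $1+\lfloor2z\ell_i\rfloor\le kn^{-\eta}$. In that case let $t_i=1+\lfloor2z\ell_i\rfloor$. An item is *large* for her if it is worth more than $b_i/z$, and *small* otherwise. Since $u_i^-(P_a)\le2U_i$, each pool has at most $t_i$ items that are large for her, and its small items are worth at most $t_ib_i$ in total.

All other agents are *heavy*. For a heavy agent $i$, every item is large and $t_i=k$.

Let $\Delta=\sum_it_i/k$. It is at least the number of heavy agents, so $\Delta\ge r$. Lemma 6.4 and the bound on $r$ give $\Delta=\tilde O(n^{1+\eta}/k)$. Put $K=rk$, $J=\lceil1/\eta\rceil$, $d_j=\max\{j,2\}$, and
$$H_{J+1}=\Delta,\qquad H_j=z\Delta H_{j+1}^{1/d_j}\quad(j=J,\dots,1),\qquad c=\left\lfloor \frac{K}{z\Delta}\right\rfloor.$$
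Then $H_{J+1}\le\dots\le H_1$. The exponent of $\Delta$ in $H_2$ is $\sum_{l=1}^J1/l!<e-1$, so its exponent in $H_1$ is less than $\beta$. Since $\beta<2$, the hypothesis gives
$$H_1\le Kn^{-\eta},\qquad \frac1c\le\frac{2z\Delta}{K}\le\frac{2H_1}K,\qquad c\le k.\tag{1}$$

A *request of order $j$* is a pair $(i,j)$ with $i\in N$ and $1\le j\le J$. Let
$$\alpha_{ij}=\min\{1,\,H_{j+1}(t_i/k)^{d_j}\}.$$
The inequality $\min\{1,y\}\le y^{1/d_j}$ gives
$$\sum_i\alpha_{ij}\le H_j/z.\tag{2}$$
The request is *eager* if $\alpha_{ij}=1$, and *lazy* otherwise. All requests of heavy agents are eager. A set *hits* $(i,j)$ if it contains at least $d_j$ items that are large for $i$. A set is *crowded* if, for some $j$, it hits more than $H_j/H_{j+1}$ lazy requests of order $j$.

**Step 2: Reservations.** In stages $j=1,\dots,J$, the agents take turns reserving sets of size $j$. Reserved sets may overlap. Along the way, some sets are permanently declared *closed*.

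In stage 1, agent $i$ reserves her $c$ most valuable large items that are not closed, or all of them if there are fewer. She adds $\alpha_{i1}/c$ to the *load* of each. An item is closed once its load reaches $H_1/K$, so by (1) no load exceeds $3H_1/K$. We also close every pair of items in the same pool that are reserved by the same agent.

In stage $j\ge2$, a $j$-set is *available* to $i$ if all its items are large for her, it is not crowded, and it contains no closed set. She repeatedly reserves her most valuable available set, until none is left or she reaches the quota
$$q_{ij}=\lceil\alpha_{ij}rk^j/H_j\rceil+ct_i^{j-1}.$$
After each reservation, we close every nonempty set $F$ that lies in $k^{j-|F|}$ sets reserved in this stage. In particular, the reserved set itself is closed.

A request is *full* if it reaches its quota, where $q_{i1}=c$. For a full request, each item lies in at most a $1/c$ fraction of its reserved sets. Indeed, an item lies in at most $t_i^{j-1}$ of them: for a light agent by the number of her large items, and for a heavy agent by the closing rule.

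Give a set $F$ the *mass* $\mu(F)=1/(rk^{|F|})$. We claim that the closed sets have total mass $O(1/z)$. By (2), the items closed in stage 1 have mass at most $1/z$. Agent $i$ closes at most $ct_i$ pairs in that stage, so these pairs have mass at most $c\Delta/K\le1/z$.

By (2) and $t_i\le k$, the sets reserved in stage $j\ge2$ have mass at most
$$\sum_i\frac{q_{ij}}{rk^j}\le\frac1z+\frac{2c\Delta}K\le\frac3z.$$
The mass of a set closed in this stage equals the total mass of the reserved $j$-sets containing it. So the sets closed in this stage have mass at most $3\cdot2^j/z$, which proves the claim.

**Step 3: Samples.** Let $w=\lceil4\Delta/r\rceil$, so that $4\Delta\le rw\le5\Delta$ and $w/k\le5n^{-\eta}$. For each $a\in R$, draw $w$ independent *samples* from $P_a$. A sample contains each item independently with probability $1/k$.

A sample is *clean* if it has the following three properties.

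1. It contains no closed set.
2. It is not crowded.
3. For each light agent $i$, it has at most $J$ large items, and its small items are worth at most $b_i/(2J)$.

Consider a uniformly chosen one of the $rw$ samples. It contains $F$ with probability $\mu(F)$, so property 1 fails with probability $O(1/z)$. By (2), it hits at most $H_j/(zH_{j+1})$ lazy requests of order $j$ in expectation. So property 2 fails with probability at most $J/z$. By the union and Chernoff bounds, property 3 fails with probability at most
$$n\big(n^{-\eta(J+1)}+2^{-z/(2J)}\big)=o(1).$$

The *core* $S^\circ$ of a sample $S$ consists of its items that lie in no other sample. A sample from $P_a$ is *useful* if $\max\{b_a,u_a(S^\circ)\}\ge U_a/(zk)$. If $b_a<U_a/(zk)$, then $u_a(S^\circ)$ is a sum of independent terms, each at most $U_a/(zk)$, with mean at least $U_a/(4k)$. So each sample is useful with probability $1-o(1)$.

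By Markov's inequality, with probability $1-o(1)$ at least $3rw/4$ samples are both clean and useful.

**Step 4: Compensations.** We generate a forest of sets, called *nodes*, as follows.

- The clean samples are the nodes of level $J+1$.
- Each full eager request is *called* once.
- Each node of level $l$ calls every full lazy request of order less than $l$ that it hits.
- Each call of $(i,j)$ draws $z$ of that request's reserved sets, uniformly and independently. These draws are nodes of level $j$.

Nodes and calls are counted with multiplicity. No node is crowded, so the number of nodes descending from one sample or one eager request is at most
$$z\prod_{j=1}^J\big(1+zH_j/H_{j+1}\big)=\tilde O(H_1/\Delta).\tag{3}$$

We claim that, for every nonempty set $F$ and every level $j$,
$$\mathbb E[\text{number of nodes of level }j\text{ containing }F]=\tilde O(H_j\,\mu(F)).\tag{4}$$
For $j=J+1$ this follows from $rw\le5\Delta$. Assume that it holds for all levels above $j$. A node that hits a lazy request $(i,j)$ contains one of at most $rt_i^{d_j}$ sets of size $d_j$. So this request is called $\tilde O(H_{j+1}(t_i/k)^{d_j})=\tilde O(\alpha_{ij})$ times in expectation. The bound $\tilde O(\alpha_{ij})$ also holds for eager requests.

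For $j\ge2$, each reserved set is therefore drawn $\tilde O(\alpha_{ij}/q_{ij})=\tilde O(H_j/(rk^j))$ times in expectation, and $F$ lies in at most $k^{j-|F|}$ of these sets. For $j=1$, an item is drawn $\tilde O(H_1/K)$ times in expectation, by the bound on its load. This proves (4).

Fix a full request, and let $\pi(o)$ be the probability that one of its draws contains the item $o$. Then $\pi(o)\le1/c$ and $\sum_o\pi(o)\le J$. Write $\pi(S)=\sum_{o\in S}\pi(o)$. We bound two sums.

- The sum of $\pi(S)$ over all samples has mean at most $Jw/k$. It consists of independent terms, one for each sample and item, each at most $1/c$.
- The sum of $\pi(S)$ over all drawn nodes has mean $\tilde O(H_1/K)$, by (4). It consists of independent terms, one for each sample and each eager request. By (1) and (3), each term is $\tilde O(H_1/K)$.

By (1) and the Chernoff bound, with probability $1-o(1)$ both sums are at most $1/4$, simultaneously for all full requests.

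A call *succeeds* if one of its draws avoids all samples, all nodes of higher level, and all draws of other calls of the same order. Condition on those sets. If their union has $\pi$-weight at most $1/2$, then the call fails with probability at most $2^{-z}$. By (3), the number of calls is polynomial in $n$. Hence all calls succeed with probability $1-o(1)$.

*Select* one such draw from each call. The selected sets are disjoint from each other and from the samples.

**Step 5: The allocation.** Each agent takes the best among her bundle in $B$ and the sets selected in her calls. With these bundles as defaults, apply Lemma 6.3 to the heavy agents and the cores of the clean samples.

At most $\Delta\le rw/4$ cores are used. So at least $rw/2$ samples are clean, useful and unused. They come from the pools of at least $r/2$ agents $a\in R$. Each of these agents is heavy, and so has utility at least $U_a/(zk)$.

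We now verify EF1. Every agent $i$ has utility at least $b_i$, so she has no objection to a bundle of $B$. By Lemma 6.3, heavy agents have no objection to the subsets of cores. It remains to show that the utility of $i$ is at least $u_i^-(S)$ for each node $S$, where $i$ is light if $S$ is a sample. We may assume that $u_i^-(S)>b_i$. Let $F$ be the set of items of $S$ that are large for $i$.

*Case 1: $S$ is a sample, or $F\ne S$.* Then $i$ is light and $|F|\le J$. The small items of $S$ are worth at most $b_i/(2J)$, either because $S$ is clean or because $|S|\le J$. It follows that $|F|\ge2$ and $u_i(F)\ge b_i/2$. So the best item of $F$ is worth at least as much as all the small items together, which gives $u_i(F)\ge u_i^-(S)$. Let $G=F$.

*Case 2: $S$ is a drawn node, $F=S$ and $|S|\ge3$.* Let $G$ be $S$ without $i$'s favorite item, so that $u_i(G)=u_i^-(S)$.

In both cases, $j=|G|$ is at least $2$ and less than the level of $S$. As a subset of $S$, the set $G$ is not crowded and contains no set closed in stages $1,\dots,j$. So $G$ was available to $i$ throughout stage $j$. Therefore $(i,j)$ is full, and each of its reserved sets is worth at least $u_i(G)$. Since $S$ hits $(i,j)$, this request was called, and $i$ has utility at least $u_i(G)$.

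*Case 3: $S$ is a drawn node, $F=S$ and $|S|=2$.* Neither $S$ nor its two items were closed in stage 1. So $i$ passed over one of the two items, although it was large and not closed. Therefore $(i,1)$ is full, and each of its reserved items is worth at least $u_i^-(S)$. Since $S$ hits $(i,1)$, this request was called. This completes the proof of EF1.

**Step 6: Run-time.** For fixed $n$, all steps take polynomial time, so it remains to remove the randomness. Call an item of $P_a$ *special* if it is large for a light agent, lies in a reserved set, or is worth more than $U_a/(zk)$ to $a$. The number of special items is bounded in terms of $n$.

Merge the other items of $P_a$ greedily into packages. We require each package to be worth at most $b_i/z$ to every light agent $i$, and at most $U_a/(zk)$ to $a$. When no further merge is possible, all packages but at most one exceed half of one of these limits. By the bounds on total values in Step 1 and $u_a(P_a)\le U_a$, the number of packages is also bounded in terms of $n$.

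Now sample each package as a unit. All the estimates remain valid: packages obey the limits used in the Chernoff bounds, while closed sets, hits of lazy requests and the functions $\pi$ involve only special items. The number of outcomes of the random process is then bounded in terms of $n$, and we try them all. ∎

*Proof of Theorem 6.1.* Take $\eta=\min\{\varepsilon/3,1/10\}$. We may assume that $n$ is large, since otherwise the factor $2n$ from [2] suffices. Order the agents so that $U_1\ge\dots\ge U_n$. Choose $r$ maximizing $rU_r$, and let $R=\{1,\dots,r\}$. Then
$$\mathrm{OPT}\le2\sum_iU_i\le2(1+\ln n)\,rU_r.$$

For general utilities, let $k=\lceil n^{\beta/(\beta+1)+2\eta}\rceil$. Then $rk\ge k\ge(n/k)^\beta n^{3\eta}$.

For normalized utilities, scale so that $u_i(O)=1$ and let $k=\lceil n^{\beta/(\beta+2)+2\eta}\rceil$. If $r\le k$, then $\mathrm{OPT}=\tilde O(k)$, and we return the allocation with welfare at least $1/2$ from [2]. Otherwise $rk\ge k^2\ge(n/k)^\beta n^{3\eta}$.

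If $rk\le n^{1+\eta}$, then Lemma 6.5 gives welfare at least $rU_r/(2zk)$. If $rk>n^{1+\eta}$, apply Lemma 6.4 with the empty set in place of $R$. Then only $\tilde O(n/k)<r/2$ agents have $\ell_i>k$, so the welfare is at least $rU_r/(2k)$.

In all cases the factor is $\tilde O(k)$. Finally, $\frac\beta{\beta+1}=\frac{e+1}{e+3}$ and $\frac\beta{\beta+2}=\frac{e+1}{e+5}$. ∎

## 7. Conclusions and Future Work

Assume that P ≠ NP. When the number of agents is variable, the optimal exponent in the approximation factor for ComputeUMwithinEF1 is $1$, and it is $1/2$ for normalized utilities. When the number of agents is fixed, both exponents are strictly smaller. Our algorithms for this case serve to classify the problem: their advantage appears only for large $n$, and their run-time grows rapidly with $n$.

We leave three questions open.

1. What are the exact exponents for fixed $n$? They lie in $[0.58,\,0.6503]$ and, for normalized utilities, in $[0.4815,\,0.4818]$.
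2. What is the best factor for a small number of agents, such as three?
3. How well can welfare be approximated under proportionality up to one item, the other main fairness notion of [1]? Our reductions rely on pairwise envy and do not cover it.

## References

[1] H. Aziz, X. Huang, N. Mattei and E. Segal-Halevi. Computing welfare-maximizing fair allocations of indivisible goods. *European Journal of Operational Research*, 2023. arXiv:2012.03979.

[2] S. Barman, U. Bhaskar and N. Shah. Optimal bounds on the price of fairness for indivisible goods. *WINE*, 2020. arXiv:2007.06242.

[3] S. Barman, G. Ghalme, S. Jain, P. Kulkarni and S. Narang. Fair division of indivisible goods among strategic agents. *AAMAS*, 2019. arXiv:1901.09427.

[4] X. Bu, Z. Li, S. Liu, J. Song and B. Tao. Approximability landscape of welfare maximization within fair allocations. *EC*, 2025. arXiv:2205.14296.

[5] I. Caragiannis, N. Gravin and X. Huang. Envy-freeness up to any item with high Nash welfare: The virtue of donating items. *EC*, 2019. arXiv:1902.04319.

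[6] R. Lipton, E. Markakis, E. Mossel and A. Saberi. On approximately fair allocations of indivisible goods. *EC*, 2004.

[7] J. Ma, Y. Chen, G. Chen, M. Gong, G. Lin and A. Zhang. Maximizing social welfare among EF1 allocations at the presence of two types of agents. *ISAAC*, 2025. arXiv:2509.09641.

[8] R. Morris and D. Saxton. The number of $C_{2\ell}$-free graphs. *Advances in Mathematics*, 2016.

[9] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing*, 2007.
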